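\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\MF}{\mathcal F}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\chara}{char}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Characteristic-free Betti numbers of lattice ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multigraded Betti numbers of a positive lattice ideal of codimension at most three, in any number of variables, do not depend on the base field. This fails for a homogeneous toric ideal of codimension four. We also determine the pairs $(i,e)$ for which the $i$th Betti number of a numerical semigroup ring of embedding dimension $e$ can depend on the field.
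\end{abstract}

\maketitle

\section*{Introduction}

A lattice ideal, and in particular a toric ideal, is generated by the same binomials over every field. Its minimal free resolution may nevertheless change with the characteristic. Hashimoto \cite{H} discovered this for the $2$-minors of a generic $5\times5$-matrix, which generate a toric ideal of codimension $16$. Bruns and Herzog \cite{BH} showed that it also happens for numerical semigroup rings; see the discussion in \cite[Section 1]{MS}. For monomial ideals it is known where the phenomenon begins: Reisner's example \cite{R} has six variables, and there is none in five \cite{BH2,RY}. For lattice ideals, Peeva and Sturmfels constructed characteristic-free minimal resolutions in the generic case \cite{PS2} and in codimension two \cite{PS}. To our knowledge it has remained open what happens in codimension three, and in which codimension the field first matters.

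In this paper we answer both questions. Our main result, Theorem~\ref{main}, says that every positive lattice ideal of codimension at most three has a minimal free resolution which is defined over $\ZZ$. There is no restriction on the number of variables. In the first section we recall the squarefree divisor complexes, whose homology gives the multigraded Betti numbers. Following an idea of \cite{PS}, we replace each of them by a complex on the vertices of an empty lattice polytope. The second section contains the proof of Theorem~\ref{main}. By a theorem of Howe, an empty polytope of dimension three has at most eight vertices, which lie in two adjacent lattice planes. Eight vertices leave plenty of room for torsion. We use the face structure of the polytope to pass to a complex on six vertices, and then rule out the projective plane.

In the last section we show that the bound is sharp: the Betti numbers of a homogeneous toric ideal of codimension four may depend on the field (Theorem~\ref{four}). If one counts variables instead, the threshold is six, and it is attained by the numerical semigroup $\langle 11,15,16,17,19,20\rangle$ (Theorem~\ref{six}).

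\section{Squarefree divisor complexes}

In this section we express the Betti numbers of a lattice ideal in terms of empty polytopes. Let $K$ be a field and $S=K[x_1,\ldots,x_n]$. A subgroup $L\subset\ZZ^n$ is a {\em positive lattice} if $L\cap\NN^n=\{0\}$. The {\em lattice ideal} $I_L\subset S$ is generated by the binomials $x^u-x^v$ with $u,v\in\NN^n$ and $u-v\in L$. Its codimension is the rank of $L$, and it is a {\em toric ideal} if $\ZZ^n/L$ is torsion-free.

The ring $S/I_L$ is graded by $\ZZ^n/L$. The {\em fiber} of $b\in\ZZ^n/L$ is the finite set of all $u\in\NN^n$ of class $b$. We only consider those $b$ whose fiber is nonempty. The {\em squarefree divisor complex} $\Delta_b$ consists of the sets $\sigma\subset[n]$ with $\sigma\subset\supp u$ for some $u$ in the fiber of $b$. The component of degree $b$ of the Koszul complex of $S/I_L$ is the augmented chain complex of $\Delta_b$, and this is also true over $\ZZ$. One obtains the following formula; see \cite{BH,CM,PS}.

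\begin{Proposition}\label{betti}
One has $\beta_{i,b}(S/I_L)=\dim_K\rH_{i-1}(\Delta_b;K)$, and
\[
\Tor_i^{\ZZ[x]}(\ZZ[x]/I_L,\ZZ)_b\cong\rH_{i-1}(\Delta_b;\ZZ).
\]
\end{Proposition}

From now on homology has integer coefficients, unless a field is indicated. A complex {\em has torsion} if one of its homology groups does. By the universal coefficient theorem, each Betti number in characteristic $p$ is at least as large as in characteristic $0$. The two differ for $\beta_{i,b}$ precisely when $\rH_{i-1}(\Delta_b)$ or $\rH_{i-2}(\Delta_b)$ has $p$-torsion.

Let $\Lambda$ be a simplicial complex on a ground set $V$, and let $\Lambda^\vee=\{\sigma: V\setminus\sigma\notin\Lambda\}$. Alexander duality \cite{BT} states that
\begin{equation}\label{dual}
\rH_j(\Lambda)\cong\rH^{|V|-j-3}(\Lambda^\vee).
\end{equation}
Hence $\rH_j(\Lambda)$ and $\rH_{|V|-j-4}(\Lambda^\vee)$ have isomorphic torsion subgroups. Since $\rH_{-1}$ and $\rH_0$ are always free,
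\begin{equation}\label{range}
\rH_j(\Lambda)\text{ is torsion-free unless }1\le j\le |V|-5.
\end{equation}

To a nonempty family $\MF$ of subsets of $V$ we attach the two complexes
\begin{align*}
\Sigma(\MF)&=\{\tau\subset V:\ \tau\cap F=\emptyset\text{ for some }F\in\MF\},\\
\Gamma(\MF)&=\{\sigma\subset V:\ \sigma\text{ contains no }F\in\MF\}.
\end{align*}
They are Alexander dual to each other, and they depend only on the minimal members of $\MF$.

A lattice polytope is {\em empty} if its only lattice points are its vertices. We identify a face of a polytope with its set of vertices. The next result is a form of the reduction by which Peeva and Sturmfels \cite{PS} bound the projective dimension of $S/I_L$.

\begin{Proposition}\label{reduction}
Let $L$ be a positive lattice of rank $c$. For each $b$ there exist an empty lattice polytope $P$ with $\dim P\le c$ and a family $\MF$ of faces of $P$ such that $\Delta_b$ is homotopy equivalent to $\Sigma(\MF)$.
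\end{Proposition}

\begin{proof}
For $b=0$ take a point $P$ and $\MF=\{P\}$. Let $b\ne0$. We regard the coset $b$ as an affine lattice of rank $c$. Consider the subsets $V$ of the fiber which satisfy:
\begin{enumerate}
\item[(i)] every maximal face of $\Delta_b$ is the support of an element of $V$;
\item[(ii)] every lattice point of $\conv V$ belongs to $V$.
\end{enumerate}
The whole fiber is such a set. Choose a minimal one, and put $P=\conv V$. Suppose that $z\in V$ is not a vertex of $P$. Then $z$ is a convex combination of vertices, and if $w$ occurs in it with positive coefficient, then $\supp w\subset\supp z$. Thus $V\setminus\{w\}$ satisfies (i) and (ii), a contradiction. Therefore $P$ is empty.

The $i$th coordinate is nonnegative on $P$, so that $F_i=\{v\in V:v_i=0\}$ is a face of $P$, possibly $\emptyset$ or $P$. By (i), the simplices $\supp v$ with $v\in V$ cover $\Delta_b$. The nerve of this covering is $\Sigma(\{F_1,\ldots,F_n\})$, and the assertion follows from the nerve theorem \cite[Theorem 10.6]{B}.
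\end{proof}

We denote by $M$ the M\"obius strip on the vertex set $\ZZ/5\ZZ$ with the triangles $\{j,j+1,j+3\}$. It contains all ten edges, and its boundary is the pentagon with the edges $\{j,j+1\}$. Its five missing triples $\{j,j+1,j+2\}$ again cover all ten pairs. Attaching a cone to the boundary of $M$ gives the six-vertex triangulation $\Pi$ of the real projective plane. Deleting any vertex of $\Pi$ leaves a copy of $M$.

The following lemma is known; compare \cite{K}, and see \cite{DHK} for the role of M\"obius strips in boundary matrices. We include a proof.

\begin{Lemma}\label{plane}
If a simplicial complex $\Lambda$ with at most six vertices has torsion, then $\Lambda\cong\Pi$.
\end{Lemma}

\begin{proof}
By \eqref{range}, $\Lambda$ has six vertices and $H_1(\Lambda)$ has $p$-torsion for some prime $p$. So $\Lambda$ contains a set $T$ of triangles whose boundaries are linearly independent over $\QQ$, but dependent modulo $p$. Extend $T$ to a set $T'$ of ten triples whose boundaries form a $\QQ$-basis of the $1$-cycles of the complete graph on six vertices. Some vertex $\omega$ lies in at least five triples of $T'$. Let $Y$ be the set of the other vertices.

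The coefficients of the ten edges in $Y$ are integral coordinates for the $1$-cycles. In these coordinates the boundary of a triple through $\omega$ is a unit vector, up to sign. Let $\partial$ be the edge--triangle boundary matrix of the simplex on $Y$, and let $U$ be its submatrix with the following columns and rows: the triples of $T'$ in $Y$, and the edges $e\subset Y$ with $e\cup\{\omega\}\notin T'$. Then $U$ is square of size at most $5$, and $\det U$ is a nonzero multiple of $p$.

Let $U'$ be a square submatrix of $U$ of least size with $|\det U'|\ge2$. Each of its rows and columns has at least two nonzero entries. Replace each column triple of $U'$ by the complementary pair in $Y$. These pairs form a graph $E$ on $Y$ with at most five edges. We claim that $E$ has no vertex of degree at most $1$.

The columns of $\partial$ belonging to the triples through a fixed $z\in Y$ consist, up to signs, of an identity matrix and the incidence matrix of a directed graph. They form a totally unimodular matrix, and so $E$ has no isolated vertex. Suppose that $z$ has the single neighbor $y$. The triple $Y\setminus\{z,y\}$ shares two of its edges with other column triples, and the corresponding pairs must contain $y$. Hence $y$ has degree at least $3$. The four pairs through $y$ correspond to the facets of the tetrahedron $Y\setminus\{y\}$, whose boundaries satisfy a relation with coefficients $\pm1$. If $y$ has degree $4$, then $\det U'=0$. If $y$ has degree $3$, we may exchange $\{z,y\}$ for the missing pair through $y$ without changing $|\det U'|$. This isolates $z$, which is impossible. The claim follows.

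Thus $E$ is a $5$-cycle and $U'=U$. The columns of $U$ are the triangles of a copy of $M$, and its rows are the five interior edges. Consequently $T'$ is the set of triangles of $\Pi$. No proper subset of $T'$ is dependent modulo $p$, so that $T=T'$ and $\Pi\subset\Lambda$.

The missing triples of $M$ are permuted cyclically, and their boundaries generate $H_1(M)$. Therefore the boundary of each missing triple of $\Pi$ generates $H_1(\Pi)=\ZZ/2\ZZ$. Since $H_1(\Lambda)\ne0$, the complex $\Lambda$ has no further triangle, and so $\Lambda=\Pi$.
\end{proof}

\section{The syzygies of a lattice ideal of codimension three}

The purpose of this section is to prove the following theorem.

\begin{Theorem}\label{main}
Let $L\subset\ZZ^n$ be a positive lattice of rank at most $3$. Then:
\begin{enumerate}
\item[{\em (a)}] none of the complexes $\Delta_b$ has torsion;
\item[{\em (b)}] the multigraded Betti numbers of $S/I_L$ do not depend on $K$;
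\item[{\em (c)}] $\ZZ[x]/I_L$ has a graded free resolution over $\ZZ[x]$ which becomes a minimal free resolution of $S/I_L$ over every field $K$.
\end{enumerate}
\end{Theorem}

In particular, the depth and the Cohen--Macaulay and Gorenstein properties of $S/I_L$ do not depend on the field, and neither does the regularity in the homogeneous case.

We rely on the structure of empty polytopes in dimension three.

\begin{Theorem}[Howe; see Scarf \cite{S}]\label{howe}
The vertices of an empty lattice polytope of dimension $3$ lie in two adjacent parallel lattice planes.
\end{Theorem}

An empty polytope of dimension at most $2$ is a point, a segment, a triangle, or a parallelogram spanned by a lattice basis. Hence an empty $3$-polytope $P$ has at most eight vertices. We write its vertex set as $V=A\cup B$, where $A$ and $B$ are the faces in the two planes.

Let $\MF$ be a family of nonempty subsets of $V$. We call $X\subset V$ {\em scattered} if $|F\cap X|\le1$ for all $F\in\MF$. The first lemma, which holds for any finite set $V$, replaces a scattered set by a single vertex.

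\begin{Lemma}\label{scattered}
Let $X$ be scattered, and let $D$ be the restriction of $\Gamma(\MF)$ to $V\setminus X$. Put
\[
D'=\{\tau\in D:\ \tau\cup\{x\}\in\Gamma(\MF)\text{ for some }x\in X\}.
\]
Then $\Gamma(\MF)$ has the same homology as $D\cup(\omega*D')$, where $\omega$ is a new vertex.
\end{Lemma}

\begin{proof}
For $\tau\in D$, let $X_\tau$ be the set of all $x\in X$ with $\tau\cup\{x\}\in\Gamma(\MF)$. Since $X$ is scattered, the faces $\sigma$ of $\Gamma(\MF)$ with $\sigma\setminus X=\tau$ are the sets $\tau\cup\rho$ with $\rho\subset X_\tau$. The faces with $\sigma\setminus X\in D'$ form a subcomplex. Filter its augmented chain complex by $|\sigma\setminus X|$. The graded pieces are direct sums of shifted augmented chain complexes of the nonempty simplices $X_\tau$. So this subcomplex is acyclic. The quotient is the relative chain complex of $(D,D')$, which also computes the homology of $D\cup(\omega*D')$.
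\end{proof}

\begin{Corollary}\label{five}
Let $\MF$ be a family of nonempty faces of a $3$-polytope with vertex set $V$. If there is a scattered set $X$ with $|V\setminus X|\le5$, then $\Sigma(\MF)$ has no torsion.
\end{Corollary}

\begin{proof}
Otherwise $\Gamma(\MF)$ has torsion, by \eqref{dual}. Lemmas~\ref{scattered} and~\ref{plane} then give $D\cup(\omega*D')\cong\Pi$, and hence $D\cong M$. The five missing triples of $D$ are minimal nonfaces of $\Gamma(\MF)$, so they belong to $\MF$. They are therefore triangles of the polytope, and their sides form a complete graph on five vertices. This is impossible, because the graph of a $3$-polytope is planar.
\end{proof}

We now look for scattered sets in an empty $3$-polytope $P$. Identify both lattice planes with $\ZZ^2$. For a vertex $a$ of the polygon $A$, let $N(a)$ be the closed cone of linear forms on $\RR^2$ which attain their maximum over $A$ at $a$. Define $N(a)$ for $a\in B$ in the same way. A proper face of $P$ which meets both $A$ and $B$ will be called {\em lateral}. The lateral faces are exactly the sets
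\begin{equation}\label{lateral}
\{a\in V:\ \xi\in N(a)\},\qquad\xi\ne0.
\end{equation}
If $|V|\ge7$, we may assume that $A$ is the unit square. The cones $N(a)$ with $a\in A$ are then the four quadrants.

\begin{Lemma}\label{seven}
If $P$ has seven vertices, then two of them do not lie on a common proper face.
\end{Lemma}

\begin{proof}
Let $a'$ be a vertex of the triangle $B$. The cone $N(a')$ is pointed, so there is a vector $w\in\RR^2$ with $\xi(w)>0$ for all nonzero $\xi\in N(a')$. On one of the quadrants $N(a)$ we have $\xi(w)\le0$. By \eqref{lateral}, no proper face contains both $a$ and $a'$.
\end{proof}

The next lemma says that an empty $3$-polytope with eight vertices is combinatorially a cube in which some facets may be split along a diagonal.

\begin{Lemma}\label{eight}
If $P$ has eight vertices, they can be labeled $p_1,\ldots,p_4,q_1,\ldots,q_4$ in such a way that the following hold. Here $\{i,j,k,l\}=\{1,2,3,4\}$ and $Q_{ij}=\{p_i,p_j,q_k,q_l\}$.
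\begin{enumerate}
\item[{\em (a)}] The neighbors of $p_i$ are $q_j,q_k,q_l$.
\item[{\em (b)}] A proper face containing $p_i$ and $p_j$ is equal to $Q_{ij}$.
\item[{\em (c)}] If $Q_{ij}$ is a face, then so is its complement $Q_{kl}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Up to translation, $B=\{0,u,v,u+v\}$, where $u,v$ is a basis of $\ZZ^2$. The products $u_1u_2$ and $v_1v_2$ cannot be nonzero of opposite signs, since this would give $|u_1v_2-u_2v_1|\ge2$. After a reflection in a coordinate axis and sign changes of $u$ and $v$, we may thus assume that $u,v\in\NN^2$. We may also assume that $u_1v_2-u_2v_1=1$. Let
\[
\begin{array}{llll}
p_1=(1,1),& p_3=(0,0),& q_2=(0,1),& q_4=(1,0)\quad\text{in }A,\\
p_2=u,& p_4=v,& q_1=0,& q_3=u+v\quad\text{in }B.
\end{array}
\]
From $u,v\in\NN^2$ we get $N(p_1)\subset N(q_3)$ and $N(p_3)\subset N(q_1)$. The identities
\[
(1,0)=v_2u-u_2v,\qquad (0,1)=-v_1u+u_1v
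\]
show that $N(p_2)\subset N(q_4)$ and $N(p_4)\subset N(q_2)$. By \eqref{lateral}, every lateral face through $p_i$ contains $q_{i+2}$, with indices taken modulo $4$. So the only possible neighbors of $p_i$ are $q_{i+2}$ and the two neighbors $q_{i\pm1}$ in its own parallelogram. As $\dim P=3$, all three occur. This proves (a).

The vertices $p_i$ and $p_j$ are not adjacent. A proper face containing both is therefore a parallelogram in which they are opposite. Its other two vertices are their common neighbors $q_k$ and $q_l$. This proves (b).

Assertion (c) is clear for $Q_{13}=A$ and $Q_{24}=B$. Any other face $Q_{ij}$ is lateral, and consists of an edge of $A$ and an edge of $B$. Replacing $\xi$ by $-\xi$ in \eqref{lateral} gives the face which consists of the two opposite edges.
\end{proof}

There is one situation in which a suitable scattered set need not exist. It requires a different reduction to six vertices.

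\begin{Lemma}\label{opposite}
Suppose that $P$ has eight vertices, and let $\MF$ be a family of faces of $P$, none of which contains another. If $\MF$ contains $Q=Q_{ij}$ and $Q'=Q_{kl}$, then $\Sigma(\MF)$ has no torsion.
\end{Lemma}

\begin{proof}
Each of $p_1,\ldots,p_4$ lies in one of the facets $Q,Q'$ and has exactly one neighbor in the other. Calling this neighbor $\pi(p)$, we have
\[
\pi(p_i)=q_j,\qquad\pi(p_j)=q_i,\qquad\pi(p_k)=q_l,\qquad\pi(p_l)=q_k.
\]
So the four pairs $\{p,\pi(p)\}$ partition $V$, and each has one point in $Q$ and one in $Q'$.

Put $\MF_0=\MF\setminus\{Q,Q'\}$. If $\MF_0=\emptyset$, then $\Sigma(\MF)$ is the disjoint union of two simplices. Otherwise let $\Sigma_0=\Sigma(\MF_0)$. No $F\in\MF_0$ is contained in $Q$ or in $Q'$. Since $p\in\{p_1,\ldots,p_4\}$ lies on only three edges, it follows that $p\in F$ implies $\pi(p)\in F$.

Define $r\colon V\to V$ by $r(p)=r(\pi(p))=p$. By the preceding remark, $\tau\cup r(\tau)\in\Sigma_0$ for every $\tau\in\Sigma_0$. Hence $r$ is a simplicial map homotopic to the identity. It retracts $\Sigma_0$ onto its restriction $\Sigma_1$ to $\{p_1,\ldots,p_4\}$, and so $r\colon\Sigma_0\to\Sigma_1$ is a homotopy equivalence.

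The complex $\Sigma(\MF)$ is the union of $\Sigma_0$ and the two disjoint simplices $V\setminus Q'=Q$ and $V\setminus Q=Q'$. Up to homotopy it is therefore obtained from $\Sigma_0$ by attaching cones over $\Sigma_0|_Q$ and $\Sigma_0|_{Q'}$. As $r$ is injective on $Q$ and on $Q'$, we conclude that
\[
\Sigma(\MF)\simeq\Sigma_1\ \cup\ \bigl(\omega*r(\Sigma_0|_Q)\bigr)\ \cup\ \bigl(\omega'*r(\Sigma_0|_{Q'})\bigr),
\]
where $\omega$ and $\omega'$ are new vertices. The complex on the right has at most six vertices. It is not isomorphic to $\Pi$, because $\{\omega,\omega'\}$ is not an edge. Now apply Lemma~\ref{plane}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Proposition~\ref{reduction} it suffices to show that $\Sigma(\MF)$ has no torsion, where $\MF$ is a family of faces of an empty polytope $P$ with $\dim P\le3$. We may assume that no member of $\MF$ contains another. If $\MF=\{\emptyset\}$, then $\Sigma(\MF)$ is a simplex, and if $\MF=\{P\}$, then $\Sigma(\MF)=\{\emptyset\}$. So we may assume that all members of $\MF$ are nonempty proper faces.

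If $|V|\le5$, the assertion follows from \eqref{range}. Otherwise $\dim P=3$ and $|V|\le8$. For $|V|=6$ we apply Corollary~\ref{five} to a single vertex, and for $|V|=7$ to the two vertices given by Lemma~\ref{seven}.

Let $|V|=8$. With the notation of Lemma~\ref{eight}, let $G$ be the graph on $\{1,2,3,4\}$ whose edges are the pairs $\{i,j\}$ with $Q_{ij}\in\MF$. If $G$ has two disjoint edges, we are done by Lemma~\ref{opposite}. If not, then one of the following two cases occurs.

{\em Case 1.} All edges of $G$ pass through one vertex, say $4$. Then $\{p_1,p_2,p_3\}$ is scattered by Lemma~\ref{eight}(b), and Corollary~\ref{five} applies.

{\em Case 2.} The edges of $G$ form a triangle, say on $1,2,3$. By Lemma~\ref{eight}(c), all six sets $Q_{ij}$ are facets of $P$. They form the boundary of a cube, and hence the whole boundary of $P$. The only proper faces containing two of $q_1,q_2,q_3$ are thus $Q_{14},Q_{24}$ and $Q_{34}$. None of them belongs to $\MF$. So $\{q_1,q_2,q_3\}$ is scattered, and Corollary~\ref{five} applies again.

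(b) This follows from (a) and Proposition~\ref{betti}.

(c) Let $W$ be a finitely generated graded $\ZZ[x]$-module such that all groups $\Tor_i^{\ZZ[x]}(W,\ZZ)$ are free. Lifting a homogeneous basis of $W/(x)W$ gives a surjection $W_0\to W$ from a free module, with kernel contained in $(x)W_0$. The $i$th $\Tor$ group of this kernel is $\Tor_{i+1}^{\ZZ[x]}(W,\ZZ)$, so the step can be repeated. By (a) and Proposition~\ref{betti} we may start with $W=\ZZ[x]/I_L$. We obtain a free resolution whose differentials have entries in $(x)$. It remains exact after tensoring with $K$, since $\ZZ[x]/I_L$ is a free abelian group.
\end{proof}

\section{Toric ideals whose Betti numbers depend on the field}

In this section we show that neither the bound on the codimension in Theorem~\ref{main} nor the bound on the number of variables given by \eqref{range} can be improved. For the first, we choose an empty $4$-polytope and reverse the construction of Proposition~\ref{reduction}.

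\begin{Theorem}\label{four}
There exist a homogeneous toric ideal $I_L$ of codimension $4$ and a degree $b$ such that $\beta_{3,b}(S/I_L)=\beta_{4,b}(S/I_L)=1$ if $\chara K=2$, while both numbers vanish otherwise.
\end{Theorem}

\begin{proof}
Let $v_1,\ldots,v_4$ be the unit vectors of $\ZZ^4$, let
\[
v_5=(-1,2,-3,2),\qquad v_6=0,\qquad v_7=(2,-3,2,-1),
\]
and put $P=\conv\{v_1,\ldots,v_7\}$. Let $\xi_1,\ldots,\xi_4$ be the coordinates and $s$ their sum. Then $0\le s\le1$ on $P$. The face $s=1$ is a standard simplex. The face $s=0$ is the triangle $v_5v_6v_7$, which is empty because the first two coordinates of $v_5$ and $v_7$ have determinant $-1$. Hence the $v_k$ are the only lattice points of $P$.

The affine dependencies among the $v_k$ are spanned by the rows of
\[
\begin{pmatrix}1&-2&3&-2&1&-1&0\\-2&3&-2&1&0&-1&1\end{pmatrix}.
\]
After changing the signs of the even columns, all $2$-minors of this matrix are positive. So the dependencies have the same sign patterns as those of seven points on the moment curve, and $P$ is combinatorially the cyclic polytope with vertices $v_1,\ldots,v_7$ in this order. We write $k$ for $v_k$. By Gale's evenness condition \cite[Theorem 0.7]{Z}, every pair is a face, and so is every triple containing two labels which are consecutive modulo $7$. In particular,
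\[
\MF=\{237,\ 235,\ 245,\ 457,\ 347,\quad 13,\ 124,\ 127,\ 157,\quad 46,\ 56,\ 267\}
\]
is a family of faces of $P$.

The set $\{1,6\}$ is scattered. The first five members of $\MF$ are the consecutive triples of the pentagon $7,3,2,5,4$. In the notation of Lemma~\ref{scattered}, $D$ is therefore a copy of $M$ with this pentagon as its boundary. The link of $1$ in $\Gamma(\MF)$ meets $D$ in the path $2,5,4,7$, and the link of $6$ meets it in the path $7,3,2$. So $D'$ is the pentagon, and $\Gamma(\MF)$ has the homology of $\Pi$. By \eqref{dual}, the only nonzero reduced homology group of $\Sigma(\MF)$ is
\[
\rH_2(\Sigma(\MF))\cong\ZZ/2\ZZ.
\]
Since the two paths have no common edge, every face of $\Gamma(\MF)$ has at most three elements. It follows that every facet of $P$ contains a member of $\MF$.

For each face $F$ which is a facet of $P$ or a member of $\MF$, choose an integral affine function $f_F\ge0$ on $P$ whose zero set in $P$ is $F$. For the facet $1234$ we take $1-s$. Add to this list the functions $mf_{46}+\xi_i$, $i=1,2,3$, where $m$ is so large that they are positive on all vertices other than $v_4$ and $v_6$. The linear parts of the listed functions now generate the dual lattice of $\ZZ^4$. Those of the facet functions positively span the dual of $\RR^4$. Thus, by repeating each function a suitable number of times, we obtain a list $f_1,\ldots,f_n$ whose linear parts have sum zero.

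Let $f=(f_1,\ldots,f_n)\colon\ZZ^4\to\ZZ^n$, and let $L$ be the image of the linear part of $f$. This linear map is split injective, and the coordinates of each vector of $L$ have sum zero. So $I_L$ is a homogeneous toric ideal of codimension $4$. Let $b$ be the class of $f(0)$. The inequalities $f_i\ge0$ define $P$, and hence the fiber of $b$ is $\{f(v_1),\ldots,f(v_7)\}$. The minimal sets among the faces $P\cap\{f_i=0\}$ are the members of $\MF$. The nerve theorem gives $\Delta_b\simeq\Sigma(\MF)$, and Proposition~\ref{betti} completes the proof.
\end{proof}

The points of an empty lattice polytope are distinct modulo $2$, so an empty $c$-polytope has at most $2^c$ vertices. By Proposition~\ref{reduction}, only finitely many primes can therefore affect Betti numbers in a given codimension. We do not know which odd primes, if any, occur in codimension four.

We turn to the number of variables. For a numerical semigroup $H$ with minimal generators $a_1,\ldots,a_e$ one has $K[H]=S/I_L$, where $n=e$ and $L$ is the lattice of relations among the $a_i$. We write $\beta_i(K[H])$ for the total Betti numbers over $S$.

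\begin{Theorem}\label{six}
The following conditions on the integers $e$ and $i$ are equivalent:
\begin{enumerate}
\item[{\em (a)}] there is a numerical semigroup $H$ of embedding dimension $e$ such that $\beta_i(K[H])$ depends on $K$;
\item[{\em (b)}] $e\ge6$ and $2\le i\le e-3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b): For some $b$, one of $\rH_{i-1}(\Delta_b)$ and $\rH_{i-2}(\Delta_b)$ has torsion. Since $\Delta_b$ has at most $e$ vertices, (b) follows from \eqref{range}.

(b)$\Rightarrow$(a): Let $H=\langle11,15,16,17,19,20\rangle$. A factorization of $69$ has four or five terms, and the complete list is
\begin{align*}
69&=3\cdot11+16+20=3\cdot11+17+19=2\cdot11+2\cdot15+17\\
&=2\cdot11+15+2\cdot16=11+2\cdot19+20=2\cdot15+19+20\\
&=15+2\cdot17+20=2\cdot16+17+20=15+16+2\cdot19\\
&=16+2\cdot17+19.
\end{align*}
The ten supports are the triangles of a copy of $\Pi$. Indeed, in the cyclic order $15,16,20,19,17$, the five supports through $11$ form the cone over the pentagon, and the other five are the triangles of $M$. Thus $\beta_{2,69}=\beta_{3,69}=1$ in characteristic $2$, while both vanish in characteristic $0$. This settles the case $e=6$.

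For larger $e$ we use the standard gluing construction. Given a numerical semigroup $H$, choose an odd element $m\in H$ which is not a minimal generator, and let $H'=2H+\NN m$. Its embedding dimension exceeds that of $H$ by one, and $K[H']\cong K[H][y]/(y^2-t^m)$, where $t^m\in K[H]$ is the monomial of degree $m$. The mapping cone of multiplication by $y^2-t^m$ is minimal, so that
\[
\beta_i(K[H'])=\beta_i(K[H])+\beta_{i-1}(K[H]).
\]
Betti numbers in characteristic $2$ are never smaller than in characteristic $0$. After $e-6$ such steps they are therefore strictly larger for all $i$ with $2\le i\le e-3$.
\end{proof}

\end{document}
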